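\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\HQ}{\mathbb H}\newcommand{\OC}{\mathbb O}
\newcommand{\g}{\mathfrak g}\newcommand{\p}{\mathfrak p}
\newcommand{\h}{\mathfrak h}\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{^{\mathsf T}}
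\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[The Lichnerowicz conjecture for metrizable parabolic geometries]
{The Lichnerowicz conjecture\\ for metrizable parabolic geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed parabolic geometry with a compatible subriemannian
metric and an essential automorphism group is flat. This holds for every type
with irreducible distribution for which Calderbank, Slov\'ak and Sou\v cek
linearized the problem of finding positive definite compatible metrics, among
them free distributions, Lie contact structures and $(2,3,5)$ distributions.
More precisely, if such a geometry is not flat, then its automorphism group is
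compact, or else all its compatible metrics share one invariant Weyl
connection. The geometry need not be analytic or torsion-free, and the group
need not be connected.
\end{abstract}
\maketitle

\section{Introduction}

A parabolic geometry~\cite{CS} on a manifold $M$ determines a
bracket-generating distribution $\cH\leq TM$ and a family of connections, the
Weyl connections. In projective geometry $\cH=TM$, and the Weyl connections are
the torsion-free connections with given geodesics. For the generic
distributions of control theory, such as free distributions and those of growth
$(2,3,5)$, the geometry is nothing more than $\cH$. Calderbank, Slov\'ak and
Sou\v cek~\cite{CSS} extended the projective metrizability problem to this
setting. We use their notion for positive definite metrics.

\begin{defn}
A positive definite metric on $\cH$ is \emph{compatible} if some Weyl
connection makes it parallel along $\cH$. The geometry is \emph{metrizable} if
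it has a compatible metric defined on all of $M$.
\end{defn}

It is shown in~\cite{CSS} that compatibility reduces to a linear equation under
an algebraic linearization condition (ALC), and the cases with irreducible
$\cH$ are classified. The motivation comes from projective and c-projective
geometry, where the linear equation has strong global consequences. The best
known of these concern the following property.

\begin{defn}
The automorphism group $\Aut(M)$ of the geometry is \emph{essential} if it
preserves no smooth positive volume density on $M$.
\end{defn}

For the maximal parabolic subgroups considered here, this is the usual
notion~\cite{Alt}. The \emph{Lichnerowicz conjecture} for a class of geometries
asserts that its closed members with essential automorphism group are flat. It
holds in real rank one, by work of Ferrand, Obata, Schoen and
Frances~\cite{Fe,Ob,Sch,Fr1}. In higher rank it is false
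in general~\cite{Fr3,CCM,Er}, and Aldape~\cite{Al} has given counterexamples in
every simple type of real rank at least three which admits curvature at all.

Metrizability is known to restore rigidity in two higher rank geometries.
For the projective structure of a Riemannian metric, this is Matveev's
projective Lichnerowicz--Obata theorem~\cite{Ma}. For the c-projective
structure of a K\"ahler metric, it is the Yano--Obata theorem of Matveev and
Rosemann~\cite{MR}. Both have been extended to disconnected
groups~\cite{Ze,MN}; see~\cite{CEMN,BMR} for complete and for indefinite
metrics. The proofs rely on commuting integrals, normal forms or the
Gallot--Tanno equation. These tools are not available in the presence of
torsion or when $\cH\neq TM$.

Our main result (Theorem~\ref{main}) proves the Lichnerowicz conjecture for all
the metrizable geometries with positive definite metrics in the classification
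of~\cite{CSS}. It says that if such a geometry on a closed connected manifold
is not flat, then either $\Aut(M)$ is compact and preserves a compatible
metric, or all compatible metrics are parallel along $\cH$ for a single
$\Aut(M)$-invariant Weyl connection. In both cases there is an invariant volume
density. Thus a curved geometry which has a metric Weyl connection has one that
is preserved by all its symmetries.

Our second result (Theorem~\ref{proj}) identifies the exceptions when
$\cH=TM$. They are the finite quotients of the compact rank one symmetric
spaces. This covers almost c-projective and almost quaternionic structures with
torsion. In the two classical cases it gives a new proof that essential
groups occur only on these spaces, although the results cited above say more
there about the given metric. When $\cH\neq TM$, we show by example that
there are other flat exceptions.

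The proof is the same for all types. A divergent sequence of automorphisms
contracts certain horizontal curves, and all derivatives of the curvature are
polynomial along them. If one half of such a curve has finite length, the
curvature vanishes on it in horizontal directions. If this never happens, every
solution of the linear equation is parallel. The use of contracted curves
follows Frances~\cite{Fr1,Fr2}, and polynomiality along them is a familiar
phenomenon in dynamics~\cite{GK}. The vanishing argument is a real counterpart
of the flatness of holomorphic Cartan geometries along rational
curves~\cite{BM}. The action of $\Aut(M)$ on the solutions of the linear
equation is also the starting point of~\cite{Ma,Ze}.

In section~\ref{s:bg} we fix conventions and list the geometries. In
section~\ref{s:lines} we put the linear equation in a uniform shape and prove
the flatness criterion. Section~\ref{s:main} contains the proof of
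Theorem~\ref{main}, and section~\ref{s:proj} that of Theorem~\ref{proj}. We end
with examples showing that Theorem~\ref{main} is sharp.

\section{Background and motivating examples}\label{s:bg}

We refer to~\cite{CS} for parabolic geometries and to~\cite{Kn} for restricted
roots. All geometries are smooth, regular and normal, and $M$ is closed and
connected.

\subsection{Parabolic geometries and Weyl structures}

Let $\g=\g_-\oplus\g_0\oplus\p_+$ be a real simple Lie algebra, graded by a
maximal parabolic subalgebra $\p=\g_0\oplus\p_+$. The $\g_0$-module
$\h=\g_{-1}$ is faithful and irreducible, and it generates $\g_-$. Let $G$ be
an open subgroup of $\Aut(\g)$ and let $P=G_0P_+$ be the normalizer of $\p$.

Let $(\cG\to M,\omega)$ be a geometry of type $G/P$. We call the points of
$\cG$ \emph{frames}, and we regard sections of associated bundles as functions
$F$ on $\cG$ with $F(up)=p^{-1}\cdot F(u)$. For $\xi\in\g$, we write $\xi F$
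for the derivative along the vector field $\omega^{-1}(\xi)$. The commutator of
two such fields is given by the bracket of $\g$ whenever one of them comes from
$\p$. The curvature is an equivariant function
$\kappa\colon\cG\to\Lambda^2\g^*\otimes\g$ with $\kappa(\p,\cdot)=0$. Its
derivatives
\[
D^j\kappa(\xi_1,\dots,\xi_j;\cdot,\cdot)=\xi_1\cdots\xi_j\kappa
\]
are equivariant functions with values in $G$-modules. They too vanish when one
of the last two arguments lies in $\p$.

A \emph{Weyl structure} is a $G_0$-subbundle of $\cG$. It meets each
$P_+$-orbit once. Suppose that $F$ takes values in a module on which $P_+$ acts
trivially, and that $v\in\h$. At the frames of a Weyl structure, $vF$ is the
derivative $\nabla_vF$ for its Weyl connection. If $Z\in\p_+$ has component
$\Upsilon$ in $\g_1$, then
\begin{equation}\label{eq:change}
(vF)(u\exp Z)=(vF)(u)+[v,\Upsilon]\cdot F(u).
\end{equation}
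Each volume density is parallel for a unique Weyl structure, which depends
continuously on a finite jet of the density~\cite[\S5.1]{CS}. If the density is
parallel along $\cH$ for another Weyl connection, the two connections agree
along $\cH$.

\subsection{Developments}

A \emph{development} of a curve $u(t)$ in $\cG$ is a curve $\gamma(t)$ in $G$
with $\gamma^{-1}\dot\gamma=\omega(\dot u)$. If $p(t)$ is a curve in $P$, then
$u(t)p(t)$ develops to $\gamma(t)p(t)$. An inner product on $\g$ gives
Riemannian metrics on $\cG$ and on $G$ for which development preserves length.
We use two consequences.

\begin{itemize}
\item[(D1)] If $u\colon[0,t_1)\to\cG$, $t_1\leq\infty$, projects to a curve of
finite length in $M$, then there is a curve $p(t)$ in $P$ such that $u(t)p(t)$
and $\gamma(t)p(t)$ converge as $t\to t_1$.
\item[(D2)] If $\cQ\subset\cG$ is compact, then every sufficiently short curve
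in $G$ is a development of a curve which starts at any given point of $\cQ$
and projects to a curve of finite length.
\end{itemize}
For (D1), lift the projected curve by a local section near its limit point. For
(D2), note that a small metric neighbourhood of $\cQ$ is relatively compact.

\subsection{Geometries of definite type}

Choose a Cartan involution $\theta$ reversing the grading, with fixed algebra
$\fk$, and a maximal abelian subspace $\fa\leq\g_0$ of its $(-1)$-eigenspace.
Let $\m$ be the centralizer of $\fa$ in $\fk$, and let $K_0\leq G_0$ be the
maximal compact subgroup fixed by $\theta$. Let $\alpha_1,\dots,\alpha_n$ be
the simple restricted roots, and let $\alpha=\alpha_n$ be the crossed one.

\begin{defn}
The geometry has \emph{definite type} if $n\geq2$ and the restricted root
system is $A_n$ with $\alpha$ an end node, or $B_n$, $BC_n$ or $G_2$ with
$\alpha$ the shortest simple root.
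\end{defn}

We number the roots along the diagram and put
$c=-\alpha_{n-1}(\alpha^\vee)\in\{1,2,3\}$. Table~\ref{t:types} lists the
possibilities. By inspection, it includes every entry of Tables 1--3
of~\cite{CSS} whose module of metrics has a positive definite element. Some of
these types, such as the octonionic one, have no curved geometries.

\begin{table}[!ht]
\small
\begin{tabular}{|l|c|l|l|}
\hline
Roots&$c$&$\g$&Geometries\\
\hline
$A_n$&1&$\mathfrak{sl}(n+1,\R)$, $\mathfrak{sl}(n+1,\C)$
&projective, almost c-projective\\
&&$\mathfrak{sl}(n+1,\HQ)$, $\mathfrak e_{6(-26)}$
&almost quaternionic, octonionic\\
\hline
$B_n$&2&$\mathfrak{so}(n,q)$, $q>n$
&free distributions ($q=n+1$), Lie contact ($n=2$)\\
&&$\mathfrak{so}(2n+1,\C)$&almost complex free distributions\\
&&$\mathfrak{sp}(2,2)$&quaternionic contact of signature $(1,1)$\\
\hline
$BC_n$&2&$\mathfrak{su}(n,q)$, $\mathfrak{sp}(n,q)$, $q>n$
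&free CR and quaternionic CR ($q=n+1$)\\
&&$\mathfrak{so}^*(4n+2)$, $\mathfrak e_{6(-14)}$&\\
\hline
$G_2$&3&$\g_{2(2)}$, $\g_2(\C)$
&real and almost complex $(2,3,5)$ distributions\\
\hline
\end{tabular}
\smallbreak
\caption{Geometries of definite type}\label{t:types}
\end{table}

From now on the type is definite. Put $\eps_i=\alpha_i+\dots+\alpha_n$. These
roots are a basis of $\fa^*$, and
\[
\h=\h_1\oplus\dots\oplus\h_n,\qquad \h_i=\g_{-\eps_i}.
\]
The restricted roots of $\g_0$ are the $\eps_i-\eps_j$, and its Weyl group
consists of all permutations of the $\eps_i$. Hence the $\h_i$ have a common
dimension $m$, and $\eps_i(\eps_j^\vee)=2-c$ for $i\neq j$. It follows that
\begin{equation}\label{eq:lambda}
\lambda_i(\eps_j^\vee)=c\,\delta_{ij},\qquad\text{where}\quad
\lambda_i=\eps_i-s\sum_j\eps_j,\quad s=\frac{2-c}{2+(n-1)(2-c)}.
\end{equation}
Here $1-sn>0$ and $s/(1-sn)=(2-c)/c$.

\subsection{The sphere and the torus}

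The round sphere and the flat torus both have noncompact projective groups.
In a suitable projective parameter $t\in\R$, a geodesic of the sphere has speed
$1/(1+t^2)$, so it reaches $t=\infty$ after a finite distance. A geodesic of
the torus has constant speed in such a parameter, and all compatible metrics on
the torus have the same connection. These are the models for the two cases in
the proof of Theorem~\ref{main}.

\section{Metrizability and lines}\label{s:lines}

\subsection{The module of metrics}

Write $\ip{\cdot,\cdot}$ for the Killing form, $X^\flat=-\theta X$, and
$(v,X)=\ip{v,X^\flat}$ for the resulting inner product. Let $B$ be the
$(-1)$-eigenspace of $\theta$ in $\g_0$, viewed as a space of symmetric
endomorphisms of $\h$. Since the $\eps_i$ are independent, $\fa\leq B$ is
spanned by the orthogonal projections $\pi_i\colon\h\to\h_i$.

Every element of $B$ is conjugate, under the identity component of $K_0$, to
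some $\sum a_i\pi_i$. Thus $B$ contains the identity $I$ and is closed under
functional calculus. (It is a Jordan algebra; compare~\cite{Frost} for $c=1$.)
The blocks $\h_i\to\h_i$ of its elements are scalar. Its positive definite
elements form the open set $\exp B=\{ll\T:l\in G_0\}$, so $B$ is preserved by
$\eta\mapsto l\eta l\T$. We twist this action by a character and set
\[
l\cdot\eta=|{\det l}|^{-2s/m}\,l\eta l\T,
\]
with determinants taken on $\h$ and with $P_+$ acting trivially. Then $\pi_i$
has weight $-2\lambda_i$, and the positive definite elements form the orbit
$G_0\cdot I\cong G_0/K_0$. The element $\eta=l\cdot I$ corresponds to the inner
product $(ll\T)^{-1}$ on $\h$, which is
\begin{equation}\label{eq:metric}
g_\eta=(\det\eta)^{(c-2)/(cm)}\,\eta^{-1}.
\end{equation}
For $v,X\in\h$ define $v\circ X=[v,X^\flat]\cdot I\in B$, and put
$b=c|\alpha|^2$.

\begin{lem}\label{l:alg}\leavevmode
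\begin{enumerate}
\item Let $v\in\h_i$ and $X\in\h_j$. If $i=j$, then $v\circ X=b\,(v,X)\pi_i$.
If $i\neq j$, then $v\circ X=Y+Y\T$, where $Y=[v,X^\flat]$ maps $\h_j$ to
$\h_i$ and kills the other summands. In both cases $v\circ X=X\circ v$.
\item $[v,X^\flat]\cdot\eta=v\circ(\eta X)$ for all $v,X\in\h$ and $\eta\in B$.
\item If $v\circ X=0$ for all $v\in\h_n$, then $X=0$.
\item $B\otimes\C$ is an irreducible $\g_0$-module with lowest weight vector
$\pi_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $i\neq j$, then $Y\in\g_{\eps_j-\eps_i}$ and $Y\T=[X,v^\flat]$. If
$i=j$, then $Y\in\m\oplus\fa$ has $\fa$-component
$-\frac12|\alpha|^2(v,X)\eps_i^\vee$. Since $\m$ kills each $\pi_k$, the claim
follows from~\eqref{eq:lambda}.

(ii) The same description shows that $[v,X_j^\flat]\cdot\pi_k=0$ for $v\in\h$,
$X_j\in\h_j$ and $k\neq j$. So for $\eta=\sum a_j\pi_j$ and $X=\sum X_j$,
\[
[v,X^\flat]\cdot\eta=\sum_j a_j[v,X_j^\flat]\cdot\pi_j
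=\sum_j a_j[v,X_j^\flat]\cdot I=v\circ(\eta X).
\]
The general case follows by $K_0$-equivariance.

(iii) By (i), $X_n=0$ and $[v,X_j^\flat]=0$ for all $v\in\h_n$ and $j<n$. A
nonzero $Y\in\g_{\eps_j-\eps_n}$ maps $\h_j$ injectively to $\h_n$, by
$\mathfrak{sl}_2$ theory. For $v=[Y,X_j]$ we get
$0=([v,X_j^\flat],Y)=|v|^2$, so $X_j=0$.

(iv) The module is completely reducible and generated by $I$, so each summand
has a nonzero $\fk_0$-fixed vector. A fixed vector in $B$ lies in $\fa$ and is
invariant under the Weyl group, so it is a multiple of $I$. Hence there is only
one summand. Finally, $\pi_1$ is killed by $\m$ and by the negative restricted
root spaces of $\g_0$.
\end{proof}

\subsection{The linearized equation}

By a \emph{solution} we mean an equivariant function $\eta\colon\cG\to B$ such
that at each frame there is $X\in\h$ with
\begin{equation}\label{eq:lin}
v\eta=v\circ X\qquad\text{for all }v\in\h.
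\end{equation}
By~\eqref{eq:change} and Lemma~\ref{l:alg}(ii), it is enough to check this at
one frame over each point. Indeed, the maps $v\mapsto v\circ X$ are exactly the
maps $v\mapsto[v,\Upsilon]\cdot\eta$ with $\Upsilon\in\g_1$ and $\eta\in B$, so
they form a $G_0$-submodule. The group $\Aut(M)$ acts linearly on the space
$\cS$ of solutions. The next proposition is the linearization principle
of~\cite{CSS} in the form we need.

\begin{prop}\label{p:lin}\leavevmode
\begin{enumerate}
\item A positive definite solution is parallel along $\cH$ for some Weyl
connection, which is unique along $\cH$. Conversely, if a metric on $\cH$ is
parallel along $\cH$ for a Weyl connection, then so is some positive definite
solution.
\item $\cS$ is finite dimensional. On a flat geometry, solutions are locally
projections of parallel tractors. In particular, local solutions on $G/P$ are
real analytic and continue analytically along every path.
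\end{enumerate}
\end{prop}

\begin{proof}
(i) By~\eqref{eq:change} and Lemma~\ref{l:alg}(ii),(iii), the only change
which removes the right hand side of~\eqref{eq:lin} is
$\Upsilon=-(\eta^{-1}X)^\flat$. For the converse, project the inverse metric
orthogonally onto $B$. The projection commutes with the untwisted action,
because $G_0$ is closed under transposition. It preserves positivity: if $E>0$
projects to $\sum a_i\pi_i$, then $ma_i=\tr(\pi_iE)>0$. The result is therefore
$g_\eta^{-1}$ for some $\eta>0$ which is parallel along $\cH$.

(ii) We use the following facts. Let $V$ be an irreducible complex
$\g$-module, and suppose that the highest weight of $V^*$ is orthogonal to the
crossed simple roots of $\g\otimes\C$. Then the first BGG
operator~\cite{BGG,CD} on the bundle induced by $V/\p_+V$ is a fixed projection
of $\nabla|_\cH$, for any Weyl connection $\nabla$~\cite[\S3.1]{CSS}. Its
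kernel corresponds bijectively to the parallel sections of a linear connection
on the tractor bundle, and this is the tractor connection if
$\kappa=0$~\cite{HSSS}. These facts are local, so $V$ need not integrate to
$G$.

The highest weight $2\lambda_1$ of $(B\otimes\C)^*$ is dominant integral for
$\g_0$. It is orthogonal to the crossed roots, since they restrict to $\alpha$
and $\lambda_1(\alpha^\vee)=0$. Hence $B\otimes\C=V/\p_+V$ for such a $V$. The
projection is independent of $\nabla$, so it kills the maps
$v\mapsto[v,X^\flat]\cdot I$. Thus solutions lie in the kernel of the BGG
operator.
\end{proof}

A positive definite solution $\eta$ determines a volume density $\vol_\eta$,
given in each frame by $(\det\eta)^{-\nu}$ for a constant $\nu>0$. We call the
Weyl structure of $\vol_\eta$ the \emph{Weyl structure of $\eta$}. Its frames
$\sigma$ with $\eta(\sigma)=I$ form a compact $K_0$-bundle $\cQ_\eta$, and
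$v\eta=0$ on $\cQ_\eta$ for all $v\in\h$.

\subsection{Lines}

Put $\ell=\h_n=\g_{-\alpha}$ and $\h'=\h_1\oplus\dots\oplus\h_{n-1}$. For a
frame $u$ and a nonzero $e\in\ell$, let $u_e(t)$ be the integral curve of $e$
starting at $u$. We call it a \emph{line}. It develops to $\exp(te)$, and it
projects to a horizontal curve in $M$.

For $\eta\in B$, let $\bar\eta$ be the block $\h'\to\h'$. By
Lemma~\ref{l:alg}(i), this block of $e\circ X$ is zero. Hence
\begin{equation}\label{eq:const}
\bar\eta\ \text{ is constant along every line, for every solution }\eta.
\end{equation}
In projective geometry this is the source of the first integrals of~\cite{MT}.
For semidefinite $\eta\in B$, put
\[
S(\eta)=\max\{a\geq0:\eta\geq a\pi_n\}.
\]
If $\ell\subseteq\im\eta$, then $1/S(\eta)$ is the scalar block $\ell\to\ell$
of the pseudo-inverse $\eta^+\in B$. If $\eta>0$, then $S(\eta)$ is the Schur
complement of $\bar\eta$, and $\det\eta=S(\eta)^m\det\bar\eta$. So
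by~\eqref{eq:metric} and~\eqref{eq:const}, the speed of a line for a positive
definite solution $\eta$ is
\begin{equation}\label{eq:speed}
g_\eta(e,e)^{1/2}=\mathrm{const}\cdot S(\eta)^{-1/c}.
\end{equation}

\subsection{A criterion for flatness}

\begin{prop}\label{p:flat}\leavevmode
\begin{enumerate}
\item Suppose that the line $u_e(t)$ is defined for all $t\geq0$, that this
half-line projects to a curve of finite length, and that each $D^j\kappa$ is
polynomial in $t$ along it. Then $\kappa(u)(\h,\cdot)=0$.
\item If $\kappa(\h,\cdot)=0$ over a dense subset of an open set
$U\subseteq M$, then $U$ is flat.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By (D1), there is a curve $p(t)$ in $P$ with $u_e(t)p(t)\to u_\infty$ and
$\exp(te)p(t)\to\gamma_\infty$. As $e$ is nilpotent,
\[
\exp(te)\cdot D^j\kappa(u_e(t))=\exp(te)p(t)\cdot D^j\kappa(u_e(t)p(t))
\]
is polynomial in $t$. It has a limit as $t\to\infty$, so it is constant, and
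\[
D^j\kappa(u)=\gamma_\infty\cdot D^j\kappa(u_\infty).
\]
The point $\gamma_\infty P=\lim\exp(te)P$ is fixed by $\exp(\R e)$, so
$\Ad(\gamma_\infty^{-1})e\in\p$. Therefore $D^j\kappa(u)(\dots;e,\cdot)=0$ for
all $j$. In other words, the function $\kappa(e,\cdot)$ vanishes to infinite
order at $u$. It is analytic along the fibre, by equivariance. Hence
$\kappa(u)(le,\cdot)=0$ for all $l$ in the identity component of $G_0$, and the
vectors $le$ span $\h$.

(ii) Let $R$ be the curvature of the adjoint tractor connection. By continuity,
$R(v,\cdot)=0$ on $U$ for all horizontal vector fields $v$. By the Bianchi
identity, the vector fields with this property are closed under brackets. Since
$\cH$ is bracket-generating, $R=0$.
\end{proof}

\section{Automorphisms of closed metrizable geometries}\label{s:main}

\begin{thm}\label{main}
Let $M$ be a closed connected manifold with a metrizable parabolic geometry of
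definite type. Then at least one of the following holds\textup:
\begin{enumerate}
\item $\Aut(M)$ is compact and preserves a compatible metric\textup;
\item $\Aut(M)$ preserves a volume density, whose Weyl connection makes every
compatible metric parallel along $\cH$\textup;
\item the geometry is flat.
\end{enumerate}
In particular, if $\Aut(M)$ is essential, then the geometry is flat.
\end{thm}

\begin{proof}[Outline of Proof]
We carry out the reductions here, and prove the two remaining statements in the
rest of the section. Fix a positive definite solution $\eta$, with Weyl
connection $\nabla$, and put $\cQ=\cQ_\eta$. For $\phi\in\Aut(M)$, let
$N(\phi)$ be the least number with $\phi^*\eta\leq N(\phi)\eta$. Then
$\phi^*\eta\geq\eta/N(\phi^{-1})$.

Suppose that $N$ is bounded. The closed convex hull of the orbit of $\eta$ in
$\cS$ is then a compact set of positive definite solutions, and its centroid
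$\eta'$ is invariant. The group $\Aut(M)$ acts properly on
$\cG$~\cite[Ch.~I]{Ko} and preserves the compact set $\cQ_{\eta'}$, so (i)
holds.

Suppose next that every solution is parallel along $\cH$ for $\nabla$. Then
$\phi^*\vol_\eta/\vol_\eta$ is constant along $\cH$. So it is constant, and it
equals $1$ since $M$ is closed. By Proposition~\ref{p:lin}(i), the Weyl
connection of any compatible metric agrees with $\nabla$ along $\cH$. Thus (ii)
holds.

It remains to show that if $N$ is unbounded, then the geometry is flat or all
solutions are parallel. Replacing automorphisms by their inverses where
necessary, choose $\phi_k$ with $N_k:=N(\phi_k)\geq N(\phi_k^{-1})$ and
$N_k\to\infty$. Put $\eta_k=\phi_k^*\eta$. Since $\cS$ is finite dimensional,
we may pass to a subsequence such that
\begin{equation}\label{eq:limit}
N_k^{-1}\eta\leq\eta_k\leq N_k\eta,\qquad
\eta_k/N_k\to A\ \text{ in }C^\infty,
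\end{equation}
where $A$ is a nonzero solution with $0\leq A\leq\eta$. Let $r$ be the maximal
rank of $A$, and let $M_r$ be the open set where it is attained.

In \S\ref{ss:limit} we find lines through a dense subset of $M_r$ along which
$S(\eta)$ is a polynomial. Let $O$ be a component of $M_r$. In
\S\ref{ss:short} we show that $O$ is flat if one of these polynomials has
degree greater than $c$, and that $M$ is flat if every component is. In
\S\ref{ss:long} we show that if all the degrees over some component are at most
$c$, then every solution is parallel.
\end{proof}

\subsection{Limit frames}\label{ss:limit}

Call a frame $u$ over $M_r$ \emph{adapted} if $\ell\subseteq\im A(u)$.
Equivalently, $\bar A(u)$ has rank $r-m$. By~\eqref{eq:const}, the local flows
of elements of $\ell$ preserve the set of adapted frames.

\begin{prop}\label{p:limit}
There are a dense subset $\cD\subseteq M_r$ and, for each $x\in\cD$, a
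$G_0$-orbit $\cW_x$ of frames at $x$, such that every adapted $u\in\cW_x$ with
$\eta(u)=I$ has the following properties\textup:
\begin{enumerate}
\item $A$ is constant along every broken line starting at $u$\textup;
\item every solution and every $D^j\kappa$ is polynomial in $t$ along each
line $u_e(t)$\textup;
\item each line $u_e(t)$ is defined for all $t\in\R$.
\end{enumerate}
\end{prop}

\begin{proof}
Below, $C$ denotes positive constants independent of $k$.

\emph{Convergence of Weyl structures.} Let $W\subseteq M_r$ be open and
nonempty. The functions $\tau_k=\det(\eta^{-1}\eta_k)$ lie in a finite
dimensional subspace of $C^\infty(M)$, because the determinant is a polynomial.
Along a subsequence, $\tau_k/\sup_W\tau_k$ therefore converges in $C^\infty(W)$
to a nonzero function. Choose $x\in W$ at which the limit is positive.

We have $\vol_{\eta_k}=\tau_k^{-\nu}\vol_\eta$, and constant factors do not
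affect the Weyl structure of a density. So the Weyl structures of the $\eta_k$
converge at $x$ to a $G_0$-orbit $\cW_x$. Moreover
$\int_W\tau_k^{-\nu}\vol_\eta\leq\int_M\vol_\eta$, so $\sup_W\tau_k$ is bounded
away from zero. Hence
\begin{equation}\label{eq:tau}
\tau_k(x)\geq1/C.
\end{equation}
The points $x$ obtained in this way form the dense set $\cD$.

\emph{Contraction.} Let $u\in\cW_x$ be adapted, with $\eta(u)=I$. Choose frames
$u_k\to u$ at $x$, with $u_k$ in the Weyl structure of $\eta_k$. Write
$\eta_k(u_k)=h_kd_kh_k^{-1}$ with $h_k\in K_0$ and $d_k\in\fa$. Pass to a
subsequence with $h_k\to h$, and replace $u_k$ by $u_kh_kh^{-1}$. Now all the
$\eta_k(u_k)$ and $A(u)$ are diagonal in one basis, so for large $k$
\[
\eta_k(u_k)\geq\tfrac12N_kA(u)\geq(N_k/C)\,\pi_n.
\]
The frame $\phi_k(u_k)$ lies in the Weyl structure of $\eta$. Write it as
$\sigma_kl_k$ with $\sigma_k\in\cQ$ and $l_k\in G_0$. Then
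$\eta_k(u_k)=l_k^{-1}\cdot I$. By~\eqref{eq:limit}, the norms of $l_k^{\pm1}$
in any fixed $G_0$-module are bounded by a power of $N_k$. For fixed
$e\in\ell$, formula~\eqref{eq:metric} gives
\[
|l_ke|^2=g_{\eta_k(u_k)}(e,e)\leq C\,\tau_k(x)^{(c-2)/(cm)}N_k^{-1}.
\]
If $c=1$ we apply~\eqref{eq:tau}. If $c=3$, then $n=2$ and
$\tau_k\leq N_k^{2m}$. In all three cases,
\begin{equation}\label{eq:contract}
|l_ke|\leq CN_k^{-1/6}.
\end{equation}

Let $u_k(t)$ be the integral curve of $e$ from $u_k$, and $\sigma_k(t)$ that of
$l_ke$ from $\sigma_k$. Then
\begin{equation}\label{eq:image}
\phi_k(u_k(t))=\sigma_k(t)\,l_k.
\end{equation}
On any compact interval on which $u_e(t)$ is defined, $u_k(t)\to u_e(t)$ with
all derivatives, while the length of $\sigma_k(t)$ tends to zero.

(i) We have $\eta_k(u_k(t))=l_k^{-1}\cdot\eta(\sigma_k(t))$ and
$\eta(\sigma_k(t))\to I$. The action of $G_0$ preserves the order on $B$, so
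\[
(1-o(1))\,\eta_k(u_k)\leq\eta_k(u_k(t))\leq(1+o(1))\,\eta_k(u_k).
\]
Dividing by $N_k$ gives $A(u_e(t))=A(u)$. The same argument applies to a broken
line.

(ii) Let $F$ be $D^j\kappa$ or a solution, and put $F_k=F\circ\phi_k^{-1}$. In
the first case $F_k=F$. In the second, $-C\eta\leq F\leq C\eta$, so the
solution $F_k$ has norm $O(N_k)$ in $\cS$. In both cases, each derivative of
$F_k$ is $O(N_k)$ near $\cQ$. By~\eqref{eq:image},
$F(u_k(t))=l_k^{-1}\cdot F_k(\sigma_k(t))$. So~\eqref{eq:contract} gives an
exponent $a$, independent of $d$, such that
\[
\bigl|\partial_t^{\,d}F(u_k(t))\bigr|\leq C_d\,N_k^{a-d/6}
\qquad\text{for all }d.
\]
Taking $d>6a$ and letting $k\to\infty$, we find that $F(u_e(t))$ is a
polynomial.

(iii) Since $\eta\geq A$, part (i) shows that $S(\eta)\geq S(A(u))>0$ along the
line. By~\eqref{eq:speed}, its speed is bounded. Suppose it is defined on
$[0,t_1)$ with $t_1<\infty$, and take $p(t)$ as in (D1). Both $\exp(te)$ and
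$\exp(te)p(t)$ converge as $t\to t_1$. Hence so do $p(t)$ and $u_e(t)$, and the
line extends. Negative times are covered by replacing $e$ with $-e$.
\end{proof}

We call the frames in Proposition~\ref{p:limit} \emph{limit frames}, and the
lines starting at them \emph{limit lines}. Over $\cD$, each adapted
$\sigma\in\cQ$ has exactly one limit frame in its $P_+$-orbit, and every limit
frame arises in this way.

Along a limit line, $\eta$ is polynomial and $\bar\eta$ is constant, so the
Schur complement $S(\eta)$ is a positive polynomial. We say that the limit line
is \emph{short} if this polynomial has degree greater than $c$.
By~\eqref{eq:speed}, this holds if and only if one half of the line, and then
each half, projects to a curve of finite length.

\subsection{Balanced frames}

Limit frames are defined only over $\cD$, and they depend on choices of
subsequences. We now show that the part of them which matters is determined by
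$A$.

At adapted frames put $f=\log S(A)$. The formula for $S$ in terms of $A^+$
extends $f$ smoothly to a neighbourhood of the adapted frames. Let $\n$ be the
sum of the positive restricted root spaces, and write
\[
\n=\g_\alpha\oplus\g_{2\alpha}\oplus\n',
\]
where $\n'$ is the sum of the remaining ones and $\g_{2\alpha}$ may be zero.
Then $\n'$ is an ideal of $\n$, and $[\n',\ell]\subseteq\n'$ because $\alpha$
is simple.

The algebra $\m\oplus\fa\oplus\n$ acts on $\pi_n$ by the character
$-2\lambda_n$. For $Y$ in this algebra, we therefore have
$Yf=Y\log S(\eta)=2\lambda_n(Y)$ at adapted frames. Commuting vector fields,
we obtain, for $e,e'\in\ell$, $Z_1\in\g_\alpha$ and $Z_2\in\g_{2\alpha}$,
\begin{equation}\label{eq:shift}
Z_1(ef)=b\ip{Z_1,e},\qquad Z_2(ef)=0,\qquad Z_2(ee'f)=b\ip{Z_2,[e,e']}.
\end{equation}
By induction, $\n'$ kills all iterated derivatives of $f$ and of $S(\eta)$
along $\ell$.

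Let $(e_i)$ be an orthonormal basis of $\ell$. Call an adapted frame
\emph{balanced} if
\[
e_if=0\ \text{ for all }i,\qquad \sum_{i,j}(e_ie_jf)\,[e_i,e_j]=0
\]
hold there. Limit frames are balanced, by Proposition~\ref{p:limit}(i).

Let $\sigma$ be adapted. Since $[\ell,\ell]=\g_{-2\alpha}$,
equations~\eqref{eq:shift} show that there is a unique
$Z(\sigma)=Z_1+Z_2\in\g_\alpha\oplus\g_{2\alpha}$ for which
\[
\hat\sigma=\sigma\exp Z(\sigma)
\]
is balanced. Explicitly, $b\ip{Z_1,e}=-(ef)(\sigma)$, and $Z_2$ is a fixed
linear function of the numbers $(e_ie_jf)(\sigma\exp Z_1)$. The balanced frames
in $\sigma P_+$ are the frames $\hat\sigma p$ with $p\in\exp(\n'\cap\p_+)$.

In particular, suppose that $u\in\sigma P_+$ is a limit frame. Then
$u=\hat\sigma p$ for such a $p$, and
\begin{equation}\label{eq:same}
u_e(t)=\hat\sigma_e(t)\,p(t),\qquad p(t)=\exp(-te)\,p\exp(te)\in\exp\n'.
\end{equation}
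So the two lines have the same projection to $M$, and $S(\eta)$ is the same
function of $t$ along both.

\subsection{Proof of Theorem~\ref{main} when there are short lines}
\label{ss:short}

We use two kinds of smooth function. The first is the sum $\Delta$ of the
principal $r\times r$ minors of $\eta^{-1}A$. It is defined on $M$, and
$M_r=\{\Delta\neq0\}$.

The second is defined on a component $O$ of $M_r$. Orthogonal projection onto
$\im A$ is a smooth equivariant map from $\cQ|_O$ to a single $K_0$-orbit in
$B$. Fix $\Pi$ in this orbit. There are local sections $\sigma(x)$ of $\cQ$ on
which the map equals $\Pi$, and they are unique up to the stabilizer $K_\Pi$.
The adapted frames of $\cQ$ at $x$ are the $\sigma(x)h$ with $h$ in the compact
set $E=\{h\in K_0:h\ell\subseteq\im\Pi\}$. On the product of $E$ with the unit
sphere of $\ell$, fix a probability measure of full support which is invariant
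under left multiplication by $K_\Pi$. For $d\geq1$, put
\[
\Psi_d(x)=\int\Bigl(\bigl(e^dS(\eta)\bigr)\bigl(\widehat{\sigma(x)h}\bigr)
\Bigr)^2\,d(h,e).
\]
This is a well-defined smooth function on $O$. By~\eqref{eq:same}, if
$x\in\cD$, then $\Psi_d(x)\neq0$ exactly when $t^d$ has a nonzero coefficient
in $S(\eta)$ along some limit line starting over $x$.

Both constructions are local and natural. The function $\Delta$ makes sense for
any local solutions $\eta>0$ and $A$, and $\Psi_d$ does so when moreover
$A\geq0$ has constant rank $r$. They are real analytic if the geometry and the
solutions are.

\begin{lem}\label{l:cont}
Let $(U,\Psi)$ be $(M,\Delta)$ or $(O,\Psi_d)$. If the set $\{\Psi\neq0\}$ is
nonempty and flat, then $U$ is flat.
\end{lem}

\begin{proof}
Let $U^*\subseteq U$ be the open set where $\Psi$ does not vanish to infinite
order. It contains $\{\Psi\neq0\}$ as a dense subset, so it is flat. Suppose
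that $U^*\neq U$. Then there is a smooth path $u\colon[0,1]\to\cG|_U$ which
lies over $U^*$ exactly for $t<1$. Let $\gamma\colon[0,1]\to G$ be its
development.

For $t<1$, flatness identifies the germ of $\cG$ at $u(t)$ with that of $G$ at
$\gamma(t)$, consistently along the path. This carries $\eta$ and $A$ to germs
$\eta^0$ and $A^0$ of solutions on the model. By Proposition~\ref{p:lin}(ii),
these continue analytically up to $t=1$. By continuity, their values at
$\gamma(1)$ are $\eta(u(1))$ and $A(u(1))$. So $\eta^0>0$ near $\gamma(1)$. If
$U=O$, then $A^0$ has $r$ positive eigenvalues near $\gamma(1)$, and its rank
is at most $r$ by analyticity.

The construction of $\Psi$ therefore applies to $\eta^0$ and $A^0$ along the
whole of $\gamma$. It gives the analytic continuation $\Psi^0$ of a nonzero
germ, so some derivative $\xi_1\cdots\xi_j\Psi^0$ is nonzero at $\gamma(1)$.
But
\[
(\xi_1\cdots\xi_j\Psi)(u(t))=(\xi_1\cdots\xi_j\Psi^0)(\gamma(t))
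\]
for $t<1$, and hence for $t=1$. Thus $u(1)$ lies over $U^*$, a contradiction.
\end{proof}

Now suppose that a short limit line starts over $O$, and let $d>c$ be the
degree of $S(\eta)$ along it. Then $\{\Psi_d\neq0\}$ is nonempty, and a short
limit line starts over each point of $\cD$ in this open set. By
Propositions~\ref{p:limit} and~\ref{p:flat}, the set is flat. By
Lemma~\ref{l:cont}, so is $O$.

If this happens for every component, then $M_r=\{\Delta\neq0\}$ is flat.
Lemma~\ref{l:cont} then shows that $M$ is flat.

\subsection{Proof of Theorem~\ref{main} when a component has no short line}
\label{ss:long}

Let $O$ be a component of $M_r$ over which no short limit line starts. We show
in three steps that every solution is parallel.

\smallbreak
\emph{Step 1: $Z(\sigma)$ is bounded on the adapted frames $\sigma\in\cQ$ over
$\cD\cap O$.}

The spaces $\g_{\pm\alpha}$ generate a subgroup of real rank one. Its orbit
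through the base point $o\in G/P$ is a sphere, which is the union of the cell
$\exp(\g_{-\alpha}\oplus\g_{-2\alpha})o$ and one point $\infty$. The group
$\exp(\g_\alpha\oplus\g_{2\alpha})$ fixes $o$ and acts simply transitively on
the rest of the sphere. Fix a unit vector $e\in\ell$. The closure of
$\exp(\R e)o$ is a smooth circle. It consists of two closed arcs from $o$ to
$\infty$, given by $t\geq0$ and $t\leq0$.

Suppose that $R=|Z_1|+|Z_2|^{1/2}$ tends to infinity along a sequence of the
frames $\sigma$ in question. Let $\delta_R\in G_0$ act on $\g_j$ by $R^j$, and
put $Z'=\delta_R^{-1}Z(\sigma)$. Along a subsequence, $Z'\to Z'_\infty\neq0$.
The point $\exp(-Z'_\infty)\infty$ is neither $o$ nor $\infty$, so one of the
two arcs avoids it. After changing the sign of $e$, this is the arc $t\geq0$.
Far out in the sequence, $\exp Z'$ maps this arc into the cell, and the images
have bounded length for a left invariant metric on the cell. Now
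\[
\exp Z(\sigma)\exp(te)\,o=\delta_R\exp(Z')\exp(Rte)\,o,
\]
and $\delta_R$ shortens curves in the cell by a factor of at least $R$. So this
curve, for $t\geq0$, has a lift to $\exp\g_-$ which starts at the identity and
has length $O(1/R)$.

By (D2), for large $R$ the lift is the development of a curve from $\sigma$
whose projection to $M$ has finite length. The lift differs from
$\exp Z(\sigma)\exp(te)$ by right multiplication by a curve in $P$. So this
projection is that of the half-line $\hat\sigma_e(t)$, $t\geq0$.
By~\eqref{eq:same}, there is a short limit line over $O$, a contradiction.

\smallbreak
\emph{Step 2: $O=M$.}

Let $x\in\cD\cap O$, and choose $\sigma\in\cQ$ at $x$ with
$A(\sigma)=\sum a_i\pi_i$. Write $vA=v\circ X$ at $\sigma$. If $a_n>0$, then
$\sigma$ is adapted. Differentiating the formula for $S(A)$ and using
Lemma~\ref{l:alg}(i), we get
\[
(ef)(\sigma)=b\,(e,X_n)/a_n.
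\]
By Step 1, $X_n/a_n$ is bounded independently of $x$. Permuting the indices by
an element of $K_0$, we get the same bound for $X_i/a_i$ whenever $a_i>0$. On
$M_r$, the function $\Delta$ is the product of the nonzero eigenvalues of
$\eta^{-1}A$. Since $v\eta=0$ at $\sigma$,
\[
v\log\Delta=\tr\bigl(A^+(v\circ X)\bigr)=mb\sum_{a_i>0}(v_i,X_i)/a_i.
\]
Thus the horizontal derivative of $\log\Delta$ is bounded on $\cD\cap O$, and
hence on $O$.

If $O\neq M$, Chow's theorem gives a horizontal path of finite length from $O$
to its complement. At the first point where it leaves $O$ we have $\Delta=0$.
This is impossible, since $\log\Delta$ is bounded along the path up to that
point.

\smallbreak
\emph{Step 3: every solution is parallel along $\cH$.}

Now $A$ has constant rank on the compact manifold $M$, so the nonzero
eigenvalues of $\eta^{-1}A$ are at least $1/C$ for some $C$. Any semidefinite
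element which is at most $\eta$ and has image in $\im A$ is therefore at most
$CA$. In particular $S(\eta)\leq CS(A)$ at adapted frames. Along a limit line
$A$ is constant, so the polynomial $S(\eta)$ is bounded, and hence constant.

Let $u=\sigma\exp Z$ be a limit frame, with $\sigma\in\cQ$ and $Z\in\p_+$, and
let $\Upsilon$ be the $\g_1$-component of $Z$. Along $u_e(t)$, the block
$\bar\eta$ is the identity and $S(\eta)=1$. So
\[
\eta(u_e(t))=(I+y(t))(I+y(t))\T,
\]
where $y(t)\colon\h'\to\ell$ is the off-diagonal block of $\eta$, extended by
zero on $\ell$. It is a polynomial with $y(0)=0$. Differentiating at $t=0$ and
using~\eqref{eq:change}, we get
\[
[e,\Upsilon]\cdot I=\dot y(0)+\dot y(0)\T .
\]
The block $\ell\to\ell$ on the right is zero for every $e\in\ell$. By
Lemma~\ref{l:alg}(i), $\Upsilon$ has no component in $\g_\alpha$, and then
$\dot y(0)=[e,\Upsilon]$ as an endomorphism of $\h$.

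Let $F$ be any solution. Since $y^2=0$, the expression
\[
(I+y(t))^{-1}\,F(u_e(t))\,\bigl((I+y(t))^{-1}\bigr)\T
\]
is polynomial in $t$. It is bounded, because $-C\eta\leq F\leq C\eta$ for some
$C$. So it is constant, and its derivative at $t=0$ gives
$(eF)(u)=[e,\Upsilon]\cdot F(u)$. By~\eqref{eq:change}, $(eF)(\sigma)=0$ for
all $e\in\ell$. Lemma~\ref{l:alg}(iii) now shows that $(vF)(\sigma)=0$ for all
$v\in\h$. Thus $\nabla|_\cH F$ vanishes on the dense set $\cD$, and so on $M$.

This completes the proof of Theorem~\ref{main}.\qed

\section{Projective parabolic geometries}\label{s:proj}

When $c=1$, the grading has length one and $\cH=TM$. In this case the flat
alternative can be made explicit.

\begin{thm}\label{proj}
Let $M$ be a closed connected manifold with a metrizable projective, almost
c-projective, almost quaternionic or octonionic geometry, with $n\geq2$. Then
one of the following holds\textup:
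\begin{enumerate}
\item $M$ is a quotient of $S^n$, $\C P^n$, $\HQ P^n$ or $\OC P^2$, with its
standard geometry, by a finite group of isometries\textup;
\item $\Aut(M)$ is not essential, it preserves a metric Weyl connection, and
its identity component is compact.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $\eta$, $\nabla$ and $\cQ$ as before. We first suppose that the geometry is
flat, and argue as for Beltrami's theorem. On $\cQ$ we have
$\omega=\vartheta+\omega_0+(T\vartheta)^\flat$, where $\vartheta$ has values in
$\h$, $\omega_0$ has values in $\fk_0$, and $T\in\operatorname{End}\h$
represents the Rho tensor. The $\g_0$-component of the structure equation gives
\[
v\circ Tw=w\circ Tv\qquad\text{for all }v,w\in\h.
\]
By Lemma~\ref{l:alg}(i), the diagonal blocks of this identity show that $T$
preserves each $\h_i$ and is symmetric. Let $v\in\h_i$ and $w\in\h_j$ be
eigenvectors, with $i\neq j$. Since $\eps_i(\eps_j^\vee)=1$, we have
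$[v,w^\flat]\neq0$ by $\mathfrak{sl}_2$ theory. So $v\circ w\neq0$, and the two
eigenvalues are equal. Hence $T=\mu I$. The other components of the structure
equation give $d\mu\wedge\vartheta=0$, so $\mu$ is constant.

If $\mu<0$, rescale $\eta$ so that $\mu=-1$. Then $\omega|_\cQ$ is a flat
Cartan connection with values in $\fk$. So $g_\eta$ is a complete metric which
is locally the symmetric metric of the projective space $G/P$, and (i) holds.

If $\mu\geq0$, then for $e\in\ell$ the vector field $\xi=e+\mu e^\flat$ is
tangent to $\cQ$, and $\xi$ has real eigenvalues in every $\g$-module. By
Proposition~\ref{p:lin}(ii), along an integral curve of $\xi$ a solution is a
sum of polynomials multiplied by real exponentials. It is bounded, so it is
constant. By Lemma~\ref{l:alg}(iii), all solutions are parallel.

Thus, whether or not the geometry is flat, if (i) fails then one of the first
two alternatives of Theorem~\ref{main} holds. It remains to show that in the
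second of these, every infinitesimal automorphism $\zeta$ preserves
$g=g_\eta$. Write $\mathcal L_\zeta g=2g(R\,\cdot,\cdot)$. Then $R$ is
symmetric and parallel, and it has values in $\g_0$. Normality implies that the
torsion $\mathcal T$ of $\nabla$ satisfies $\tr(Y\mathcal T(v,\cdot))=0$ for all
$Y\in\g_0$ and all $v$. Hence $\tr\nabla$ is the divergence for $\vol_\eta$,
and
\[
\tr R^2=\tr(R\,\nabla\zeta)+\tr(R\,\mathcal T(\zeta,\cdot))
=\operatorname{div}(R\zeta).
\]
Integrating gives $R=0$. So the identity component preserves $\cQ$ and is
compact.
\end{proof}

\section{Examples}

\subsection{Essential geometries which are not covered by the model}

For free distributions, flatness in Theorem~\ref{main} cannot be strengthened
as in Theorem~\ref{proj}. Let $n\geq2$, and let $V=V_1\oplus V_2$ be an
orthogonal sum of spaces of signatures $(1,1)$ and $(n,n-1)$. The model
$G/P\cong\SO(n+1)$ is the space of isotropic $n$-planes $U\leq V$, and
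$\cH=\operatorname{Hom}(U,U^\perp/U)$. The bundle induced by $B$ is $S^2U^*$.
The restriction to $U$ of any symmetric form on $V$ is a solution,
see~\cite[\S3.5]{CSS}.

Take a positive definite form on $V_2$ and extend it by zero on $V_1$. The
resulting solution is invariant under $\SO(V_1)$, and it is positive definite
on
\[
\Omega=\{U:U\cap V_1=0\}.
\]
The identity component $\{a_t\}$ of $\SO(V_1)$ acts on $G/P$ as a gradient
flow. An isotropic subspace of $V_2$ has dimension less than $n$, so the fixed
points are exactly the planes which contain one of the two null lines of $V_1$.
They form a source and a sink, each of codimension $n$, and their complement is
$\Omega$. Hence $\Omega$ is connected, and it is the product of a compact level
set with $\R$. So $M=\Omega/\langle a_1\rangle$ is closed, flat and metrizable.
Its fundamental group is infinite, whereas the universal cover of $G/P$ is
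compact.

The group $\SO(V_2)$ acts on $M$. Projecting $U$ to $V_2$ gives an equivariant
map from $M$ to the grassmannian of $n$-planes in $V_2$. On this grassmannian,
the only recurrent points of a diagonalizable one-parameter subgroup are its
fixed points. If $M$ had an invariant volume, Poincar\'e recurrence would show
that all such subgroups fix the image of $M$ pointwise. This contradicts the
irreducibility of $V_2$. So $\Aut(M)$ is essential.

\subsection{A curved geometry with noncompact automorphism group}

The second alternative of Theorem~\ref{main} cannot be omitted, even when
$\cH\neq TM$. Let $M=(\Lambda\backslash\SL(2,\R))\times T^2$, with $\Lambda$ a
cocompact lattice. Let $E_\pm$ be the left invariant fields given by the two
standard nilpotent matrices. Let $\partial_\pm$ be constant eigenvector fields
of a hyperbolic automorphism of $T^2$, with eigenvalues $\mu^{\pm1}$, $\mu>1$.
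The fields $Y_\pm=E_\pm+\partial_\pm$ span a $(2,3,5)$ distribution.

Combining the toral automorphism with a diagonal right translation gives an
automorphism which multiplies $Y_\pm$ by $\mu^{\pm1}$. So $\Aut(M)$ is
noncompact. This automorphism preserves the Haar density, and hence its Weyl
connection $\nabla$. The coefficients of $\nabla|_\cH$ in the frame $Y_\pm$ are
constant, by local homogeneity. They are multiplied by odd powers of $\mu$, so
they vanish. Thus the metric with orthonormal frame $Y_\pm$ is compatible.

The distribution is not flat. Its local symmetry algebra contains
$\mathfrak{sl}(2,\R)\oplus\R^2$. In the Lie algebra of $G_2$, however, the
centralizer of an $\mathfrak{sl}(2,\R)$ is reductive of rank at most one, so it
has no two dimensional abelian subalgebra.

\subsection{Geometries which are not metrizable}

Metrizability cannot be omitted either. For $n\geq3$, Aldape~\cite{Al}, using
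the method of Erickson~\cite{Er}, constructs closed nonflat geometries with
essential automorphisms in every type in Table~\ref{t:types} which admits
curvature. These include projective structures and free distributions. By
Theorem~\ref{main}, none of them has a compatible metric.

\end{document}
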